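# Typical size and resonances of dynamical tunnelling in a modulated optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large fluctuations of the tunnelling splitting of cold atoms in a modulated standing wave are known from numerical studies and random matrix models. We derive their size from the Schrödinger equation, with no statistical hypothesis, in the limit where the modulation frequency $N=1/\hbar$ grows at fixed laser intensities. For most parameters, the splitting between the two time-reversed islands is $\exp[-(4+o(1))N\ln N]$. When a third standing wave is added, the splitting has resonances at explicit frequencies. There it reaches the square root of its typical value, and it acquires the inverse-square tail of the Cauchy law. Without the third wave, the same resonances are established for a pair of invariant tori.

## I. Introduction

A classical particle trapped in a stable island never leaves it. If a symmetry provides a second island, a quantum particle oscillates between the two, at a frequency set by the splitting of a doublet [1]. When integrability is lost, other states cross the doublet and the splitting fluctuates over orders of magnitude [2]. Modelling these states by a random matrix, Leyvraz and Ullmo [3] obtained a Cauchy law for the splitting. It is truncated at the coupling strength $\sigma$, and its width is proportional to $\sigma^2$.

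Mouchet, Miniatura, Kaiser, Grémaud and Delande [4] proposed to observe this with cold atoms governed by

$$H=\frac{p^2}{2}-\gamma(\theta+\cos\tau)\cos q, \tag{1}$$

which has two islands $\mathcal I_\pm$ near $p=\pm1$. They found the fluctuations numerically and compared them with the law of Ref. [3]. The exponent of the splitting was left undetermined.

Tunnelling oscillations [5] and resonances [6] have since been observed. The average splitting is well reproduced by the approximate theory of resonance-assisted tunnelling [7]. Numerical work has shown that large fluctuations also occur in nearly integrable systems [8,9], and a single resonance can be analysed in an integrable triple well [10]. Reference [11] reviews the present situation.

Much less has been proved. For a static lattice, the splitting is a Mathieu gap, whose asymptotics are known [12]. For non-integrable systems, quasimodes yield upper bounds [13]. We know of no published matching lower bound for the driven lattice, and of no proof of the size of its fluctuations.

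In this paper we obtain both, in the limit where the beat frequency of the lasers increases at fixed intensities.

* The typical splitting of $\mathcal I_\pm$ for Hamiltonian (1) is $\gamma^{(2+o(1))/\hbar}$ (Theorem 1).
* A third standing wave produces resonances at which the splitting rises to $\gamma^{(1+o(1))/\hbar}$. We determine their position and line shape. The same holds for Hamiltonian (1) itself if the islands are replaced by the tori at $p=\pm2$ (Theorem 2).

In this limit the islands may hold any fixed number of states, but the chaotic layers are not resolved. We do not treat the limit $\hbar\to0$ at fixed $\gamma$.

The three-level line shape is familiar [2,10], and the third wave acts through high-order double Bragg diffraction [14]. What is new is the determination of the couplings, which are sums over exponentially many paths of both signs. We bound them from above by a normal form of the kind used in quantum KAM theory [15]. We bound them from below by subharmonicity, an idea that goes back to Herman [16].

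Sections II and III describe the model and its classical resonances. Section IV reduces the quantum problem to two or three states. Section V states and proves the theorems, and Section VI translates them into a measurable signal. The technical lemmas are proved in the appendices.

## II. Effective Hamiltonian

### A. Experimental configuration

Take three far-detuned standing waves with frequencies $\omega_L$ and $\omega_L\pm\delta\omega/2$, and Rabi frequencies $\Omega_0$ and $\Omega_\pm$. The light shift is proportional to

$$|\Omega_+e^{-i\delta\omega t/2}+\Omega_0+\Omega_-e^{i\delta\omega t/2}|^2\cos^2k_Lx .$$

We use the variables of Ref. [4], namely $q=2k_Lx$, $\tau=\delta\omega\,t$ and $[q,p]=i\hbar$ with $\hbar=8\omega_R/\delta\omega$, where $\omega_R$ is the recoil frequency. Then

$$H=\frac{p^2}{2}-\hbar^2\big[2g_0+4g_1\cos(\tau/2)+4g_2\cos\tau\big]\cos q . \tag{2}$$

The numbers $g=(g_0,g_1,g_2)$ measure the lattice depths in recoil units and do not depend on $\delta\omega$. The three intensities let $g$ range over a set with non-empty interior. We allow all real values.

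Hamiltonian (1) is contained in (2) in two ways.

* On the plane $g_1=0$ it is (1) with $\gamma=4\hbar^2g_2$ and $\gamma\theta=2\hbar^2g_0$.
* On the plane $g_2=0$ it is (1) with half the beat frequency. The momenta $p=\pm1$ of (2) then correspond to $p=\pm2$ in (1).

### B. Fast modulation

We keep $g$ bounded and let $N=1/\hbar=\delta\omega/8\omega_R$ tend to infinity. We write

$$N=L+\lambda,\qquad L\in\mathbb N,\quad |\lambda|\le\tfrac12 .$$

## III. Classical dynamics

The potential in (2) is a sum of five waves, with velocities $0$, $\pm\frac12$ and $\pm1$. The fastest two create the islands $\mathcal I_\pm$, each of which holds about $(8/\pi)\sqrt{2|g_2|}$ states. For comparison, the example $\gamma=0.18$, $\hbar=0.2037$ of Ref. [4] has $g_2\simeq1.1$. The static wave creates a central island $\mathcal I_0$.

For large $N$ these resonances are separated by invariant tori, so no classical trajectory connects them. Quantum mechanically, the wave of velocity $\frac12$ Bragg-reflects the momentum $p=1$ into $p=0$. This couples $\mathcal I_\pm$ to $\mathcal I_0$.

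## IV. Quantum dynamics

### A. Floquet lattice

At Bloch vector $k=0$, write a Floquet state as

$$\psi=e^{-i\epsilon\tau/\hbar}\sum_{n,m}u(n,m)\,e^{i(nq-m\tau/2)},\qquad \epsilon=\hbar^2\Big(\frac{L^2}{2}+E\Big). \tag{3}$$

The Schrödinger equation becomes $Ku=Eu$, where $K=K_0-V$ and

$$K_0(n,m)=\frac{n^2-L^2-Nm}{2},\qquad (Vu)(n,m)=\sum_{\pm}\sum_{l=-2}^{2}g_{|l|}\,u(n\pm1,m+l). \tag{4}$$

We restrict $K$ to the strip $|n|\le5L$. Section VI shows that this has no effect on the tunnelling dynamics. The sites with a given $n$ form a *column*, with projector $\Pi_n$. The reflection $n\to-n$ commutes with $K$.

### B. Tunnelling states

Three sites play a special role, and each lies on a distinguished *row* indexed by $j\in\mathbb Z$:

$$x_\pm=(\pm L,0)\ \text{ on }\ (\pm(L+j),2j),\qquad x_0=(0,-L)\ \text{ on }\ (j,-L).$$

Define the pendulum operator

$$[M(g,\lambda)\varphi](j)=\big(j^2/2-\lambda j\big)\varphi(j)-g\,[\varphi(j-1)+\varphi(j+1)].$$

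On the first two rows, $K$ restricts to $M(g_2,\lambda)$. On the third it restricts to $M(g_0,0)+y$, where $y=L\lambda/2$.

For real $g$ and $|\lambda|<\frac12$, the lowest eigenvalue $\mu(g,\lambda)$ of $M$ is simple, and its eigenvector does not vanish at $j=0$. It therefore lies strictly below the spectrum of $M'$, the operator with the site $j=0$ deleted.

Let $\varphi$ and $\chi$ be the normalized ground states of $M(g_2,\lambda)$ and $M(g_0,0)$. Placed on the three rows, they define the ground states $\Phi_\pm$ and $\Phi_0$ of the islands. If $g_2=0$, the states $\Phi_\pm$ are plane waves. We put $\Phi_{e,o}=(\Phi_+\pm\Phi_-)/\sqrt2$.

### C. Green function

We work in two settings, with $g$ and $E$ complex and bounded.

* **(T)** $N$ is real and, for a fixed $\eta>0$, we have $\eta\le|\lambda|\le\frac12-\eta$ and $\operatorname{dist}(3N/4,\mathbb Z)\ge\eta$. We set $X=\{x_+,x_-\}$.
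* **(R)** $L$ is an odd prime and $N=L+2y/L$, with $y$ complex and bounded. We set $X=\{x_+,x_-,x_0\}$.

A site is *stray* if it is not on the row of a point of $X$. The parameters are *regular* if, for a fixed $\kappa>0$:

1. $|K_0(x)-E|\ge\kappa$ at every stray site $x$.
2. The Hermitian part of $M'(g_2,\lambda)-E$ is at least $\kappa$. In setting (R), so is that of $M'(g_0,0)+y-E$.

Let $K'$ be $K$ with the sites of $X$ deleted, and let $G=(K'-E)^{-1}$. Let $B$ be obtained from $K'-E$ by keeping only the links between sites with $|K_0|\le L^{1/4}$. The next two lemmas hold for large $L$, uniformly over regular parameters, on any strip of half-width between $3L/2$ and $5L$.

**Lemma 1.** *The links of $B$ lie along the distinguished rows. One has $\|G\|\le C$ and $G=B^{-1}+O(L^{-1/4})$. The bound on the inverse persists when $K'$ is restricted to any interval of columns.*

**Lemma 2.** $\ \|\Pi_nG\,\Pi_{n'}\|\le L^{-2|n-n'|+o(L)}$.

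Lemma 2 is the main estimate. A path can follow the parabola $K_0=0$, where the denominators are only of order $L$. Bounding paths one by one thus gives a single power of $L$ per column, which could not distinguish the typical splitting from a resonance. The second power comes from cancellations.

### D. Reduction to two or three states

For regular parameters, $E$ is an eigenvalue of $K$ exactly when it is an eigenvalue of the symmetric matrix

$$F_{xx'}(E)=K_0(x)\,\delta_{xx'}-\langle x|VGV|x'\rangle,\qquad x,x'\in X .$$

An eigenvector $\xi$ of $F$ gives the eigenvector $\xi+GV\xi$ of $K$. We write

$$a=F_{++}=F_{--},\qquad a_0=F_{00},\qquad t=F_{+-},\qquad \sigma=F_{\pm0}.$$

By Lemma 2,

$$|t|\le L^{-4L+o(L)},\qquad|\sigma|\le L^{-2L+o(L)}. \tag{5}$$

By Lemma 1,

$$a=a_\infty(E;g_2,\lambda)+o(1),\qquad a_0=y+a_\infty(E-y;g_0,0)+o(1), \tag{6}$$

where $a_\infty=-g^2\langle v|(M'-E)^{-1}|v\rangle$ and $v=\delta_1+\delta_{-1}$. Regularity persists, with a smaller $\kappa$, in a fixed complex neighbourhood. Cauchy's estimates therefore extend (5) and (6) to derivatives in $E$ and $y$.

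The function $a_\infty$ is the same reduction applied to $M$. Hence $E-a_\infty$ has a simple zero at $\mu$, with slope $\varphi(0)^{-2}$ for the moving islands and $\chi(0)^{-2}$ for the central one. Near these zeros, Lemma 1 also gives

$$(1+GV)|x_\pm\rangle=\Phi_\pm/\varphi(0)+o(1),\qquad (1+GV)|x_0\rangle=\Phi_0/\chi(0)+o(1). \tag{7}$$

## V. Typical splitting and large fluctuations

### A. Results

Fix a ball $\mathcal B$, as large as we like, in the space of the parameters $g$. A statement holds *for most* parameters if it holds, with uniform error terms, outside a set whose Lebesgue measure tends to zero as $L\to\infty$. Quasi-energy differences are $\hbar^2$ times the differences of $E$ given below.

**Theorem 1.** *Let $g$ range over $\mathbb R^3$, or over one of the planes $g_1=0$ and $g_2=0$. For most $(g,N)\in\mathcal B\times[L-\frac12,L+\frac12]$, the operator $K$ has an even and an odd eigenvector, $\Phi_e+o(1)$ and $\Phi_o+o(1)$. Their eigenvalues are $\mu(g_2,\lambda)+o(1)$, and their difference $\delta$ satisfies*

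$$|\delta|=L^{-4L+o(L)}. \tag{8}$$

**Theorem 2.** *Let $g$ range over $\mathbb R^3$ or over the plane $g_2=0$, let $L$ be an odd prime, and fix $0<\alpha<1$. For most $g\in\mathcal B$ there exist*

$$N_L=L+\frac2L\big[\mu(g_2,0)-\mu(g_0,0)+o(1)\big],\qquad \Delta=L^{-2L+o(L)}, \tag{9}$$

*with the following property. For $|N-N_L|\le L^{-\alpha L}$, the operator $K$ has an odd eigenvector $\Phi_o+o(1)$, with eigenvalue $E_o$. It also has two even eigenvectors, with eigenvalues $E_o+\delta_\pm$, where*

$$\delta_\pm=(1+o(1))\Big[\frac d2\pm\sqrt{\frac{d^2}{4}+\Delta^2}\,\Big],\qquad d=\frac L2\,(N-N_L). \tag{10}$$

*Up to $o(1)$, the even eigenvectors are the normalized vectors $\Phi_e+(\delta_\pm/\Delta)\Phi_0$, for a suitable sign of $\Phi_0$.*

Near the resonance, the splitting $\delta$ is the root of smaller modulus, whose eigenvector lies mainly on $\mathcal I_\pm$. Within one unit interval of $N$, it thus takes every order of magnitude between $L^{-4L}$ and $L^{-2L}$.

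By (10), for $L^{-(4-2\alpha)L}\le x\le\Delta/2$, the values of $N$ near $N_L$ for which $|\delta|>x$ have measure

$$(1+o(1))\,\frac4L\Big(\frac{\Delta^2}{x}-x\Big). \tag{11}$$

This resonance therefore contributes a density proportional to $1/x^2$, with a cutoff at the square root of the typical splitting. These are the two features of the law of Refs. [3,4], here obtained without random matrices.

The proofs need two more lemmas.

**Lemma 3.** *Let $X=\{x_+,x_-\}$. For fixed $A>0$ and large $L$,*

$$\sum_{x\ \mathrm{stray}}\operatorname{meas}\{N:\ |N-L|\le\tfrac12,\ |K_0(x)|\le A\}\le CA,$$

*with $C$ independent of $A$.*

**Lemma 4.** *Let $U^*\subset\mathbb C^D$ be open and connected, with $0\in U^*$. Suppose that on each compact subset, for large $L$, the function $f_L$ is analytic and $|f_L|\le L^{-\beta L+o(L)}$. Suppose that some Taylor coefficient of $f_L$ at $0$, of order at most $2L$, has modulus at least $C^{-L}L^{-\beta L}$. Then $\ln|f_L|/(L\ln L)\to-\beta$ in measure on compact subsets of $U^*\cap\mathbb R^D$.*

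### B. Proof of Theorem 1

Fix $\eta>0$. Choose a connected complex neighbourhood $U$ of a real ball containing $\mathcal B$ and the origin. Take it so thin that, for all $|\lambda|\le\frac12-\eta$, the number $\mu(g_2,\lambda)$ remains an analytic simple zero of $E-a_\infty$, and condition 2 holds at $E=\mu$. Take $A$ with $|\mu|\le A-1$ on $U$.

By Lemma 3, we may discard a set of $N$ of measure $O(\eta)$ so that three things hold:

* We are in setting (T).
* No stray site has $|K_0|\le\eta$.
* At most $CA/\eta$ stray sites have $|K_0|\le A$.

Since $\eta$ is arbitrary, it suffices to prove convergence in measure in $g$ along any sequence of remaining values of $N$. We may pass to a subsequence on which $\lambda\to\lambda_\infty$ and the finitely many small values of $K_0$ converge to limits $c_i\neq0$.

Remove from $U$ the zeros of $\prod_i[c_i-\mu(g_2,\lambda_\infty)]$, and call the remainder $U^*$. It contains $g=0$, where $\mu=0$. Being the complement of a proper analytic subset, it is connected and omits only a null set of real points.

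On compact subsets of $U^*$, energies close to $\mu$ are regular. By (6) and Rouché's theorem, the equation $E=a(E)$ has a unique solution $E(g)=\mu+o(1)$. It is analytic and $E(0)=0$.

Put $f_L(g)=t(E(g),g)$ and expand it at $g=0$. A path from $x_+$ to $x_-$ has at least $2L$ steps, so the terms of order $2L$ can be evaluated at $E=0$. The monomial $g_0^{2L}$ comes from the single path $m=0$. Its coefficient has modulus

$$\prod_{|n|<L}\frac{2}{L^2-n^2}=\frac{2^{2L-1}}{[(2L-1)!]^2}\ \ge\ C^{-L}L^{-4L}.$$

By (5) and Lemma 4, $|f_L(g)|=L^{-4L+o(L)}$ for most real $g$.

The even and odd eigenvalues solve $E=a\pm t$. Since $t$ and $\partial_Et$ are small, they differ by $(2\varphi(0)^2+o(1))f_L(g)$. This is (8), and (7) gives the eigenvectors. ∎

### C. Proof of Theorem 2

*Location of the resonance.* Put $\mu_2=\mu(g_2,0)$ and $\mu_0=\mu(g_0,0)$, and choose $U$ as above for both pendula. In the limit (6), the equations

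$$E=a=a_0 \tag{12}$$

have the solution $E=\mu_2$, $y=\mu_2-\mu_0$, with an invertible Jacobian. We must find where this point is regular.

At $N=L$, the number $h=2K_0(n,m)$ is an integer congruent to $n^2$ modulo $L$. Passing to $N=L+2y/L$ changes $K_0$ by $-ym/L=O(1+|h|/L^2)$. Hence only sites with bounded $h$ can violate condition 1. Since $L$ is prime, each $h$ has at most two square roots modulo $L$, so the number of such sites is bounded.

Pass to a subsequence on which each of them has a fixed $h$ and $n/L\to\zeta$. Then $m/L\to\zeta^2-1$, and $K_0-E$ tends to

$$\frac h2-\zeta^2\mu_2+(\zeta^2-1)\mu_0. \tag{13}$$

If $h\ne0$, this does not vanish at $g=0$. If $h=0$, then $L$ divides $n$, and a stray site has $|\zeta|\in\{2,3,4,5\}$. Then (13) does not vanish for $g_2=0$ and real $g_0\neq0$. So none of these functions is identically zero.

On compact sets avoiding their zeros, (12) has a unique analytic solution $(E(g),y(g))$ close to the limiting one. It is real for real $g$, and it defines $N_L$ as in (9).

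*Size of the coupling.* First use the narrower strip $|n|\le3L/2$. It has no stray site with $h=0$, so the complement $U^*$ of the zeros contains $g=0$. There $E=y=0$.

Expand $\sigma(E(g),y(g),g)$ at $g=0$. A path from $x_+$ to $x_0$ has at least $L$ steps. The monomial $g_1^L$ comes from the single path $(L-j,-j)$, along which $K_0=-j(L-j)/2$. Its coefficient has modulus

$$\frac{2^{L-1}}{[(L-1)!]^2}\ \ge\ C^{-L}L^{-2L}.$$

By (5) and Lemma 4, $|\sigma|=L^{-2L+o(L)}$ for most real $g$.

Now return to the full strip, at a real $g$ that is regular for it. The two Green functions differ by $G_{\rm narrow}V_\partial G_{\rm full}$, where $V_\partial$ consists of the links that were cut. By Lemma 2, $a$ and $a_0$ change by at most $L^{-2L+o(L)}$, and $\sigma$ by at most $L^{-4L+o(L)}$.

The solution of (12) therefore moves by at most $L^{-2L+o(L)}$. By the derivative form of (5), this changes $\sigma$ by at most another $L^{-4L+o(L)}$. Hence $|\sigma|=L^{-2L+o(L)}$ also holds on the full strip. At the solution of (12), we define

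$$\Delta=\sqrt2\,|\varphi(0)\chi(0)\,\sigma| .$$

*Line shape.* Let $E$ and $y$ stay within $L^{-\alpha L/2}$ of that solution. By the bound on its derivatives, $\sigma$ is then constant up to a factor $1+o(1)$.

Let $E_o$, $E_1$ and $E_2$ solve $E=a-t$, $E=a+t$ and $E=a_0$ respectively. The first is the odd eigenvalue. By (5), (6) and (12),

$$|E_1-E_o|\le L^{-4L+o(L)},\qquad E_2-E_1=(1+o(1))\,d+O(L^{-4L+o(L)}).$$

The even eigenvalues solve $(E-a-t)(E-a_0)=2\sigma^2$, which can be written as

$$(E-E_1)(E-E_2)=(1+o(1))\Delta^2 .$$

By continuity there is a root on each side of $E_1$ and $E_2$. Both roots are at a distance at least $L^{-(4-\alpha)L+o(L)}$ from $E_1$, so the errors of order $L^{-4L+o(L)}$ are negligible. This gives (10).

Finally, the components of an even eigenvector of $F$ on $x_0$ and on $(x_++x_-)/\sqrt2$ have ratio $(E-a-t)/(\sqrt2\sigma)$. Together with (7), this gives the stated eigenvectors. ∎

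## VI. Experimental signal

Let $\Phi_\pm(\tau)$ be the wave functions associated with $\Phi_\pm$ by the sum in (3). Let $\psi(\tau)$ solve the untruncated Schrödinger equation with $\psi(0)=\Phi_+(0)$. The probability of finding the atom in the other island is $P(\tau)=|\langle\Phi_-(\tau)|\psi(\tau)\rangle|^2$.

**Corollary.** *For the parameters of Theorem 1,*

$$P(\tau)=\sin^2(\hbar\delta\,\tau/2)+o(1)\qquad\text{for }0\le\tau\le L^{7L}.$$

*For those of Theorem 2, at $N=N_L$,*

$$P(\tau)=\sin^4(\hbar\Delta\,\tau/2)+o(1)\qquad\text{for }0\le\tau\le C/(\hbar\Delta).$$

*The second formula remains true for Bloch vectors $k=o(\hbar\Delta)$.*

*Proof.* By Lemma 2, the eigenvectors above have amplitude at most $L^{-8L+o(L)}$ in the columns $\pm5L$. By Duhamel's formula, the functions (3) are within $o(1)$ of exact solutions for $\tau\le L^{7L}$.

Their closeness to the combinations of $\Phi_\pm$ and $\Phi_0$ holds at every instant, and not only on time average. Indeed, in each column the values of $K_0$ are spaced by $N/2$. Apply the Cauchy–Schwarz inequality to $u=(K_0-E)^{-1}Vu$. All sites but the one with the smallest $|K_0-E|$ in each column then contribute $O(1/L)$ to $\|\psi(\tau)\|$. The contribution of the remaining sites has a norm independent of $\tau$.

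Expanding $\Phi_+$ on the two or three eigenvectors gives both formulas. A Bloch vector adds $\hbar^2kn$ to $H$, up to a constant. On the strip, this causes an error $O(|k|\tau)$. ∎

At $\delta\omega=8\omega_RN_L$ the atoms thus reverse their velocity completely, without the sweep of the Bloch vector used in Ref. [4]. The time needed is the square root of the typical tunnelling time, in the sense of (8) and (9). The tolerance on $k$ is likewise set by $\Delta$ instead of $\delta$. These statements are asymptotic, and we give no error bound at the small values of $L$ that an experiment would use.

## VII. Conclusion

We have determined the exponent of the typical tunnelling splitting in the modulated lattice of Ref. [4], in the limit of fast modulation. We have also proved the existence of resonances whose height is the square root of that splitting, with an inverse-square tail. This confirms the numerical observation [8,9] that large fluctuations do not require a resolved chaotic sea.

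Three questions remain open.

* For the islands $\mathcal I_\pm$, Theorem 2 needs the third wave. Without it, the leading coupling to $\mathcal I_0$ is an alternating sum for which we have no lower bound.
* The theorems concern most intensities, so they say nothing about a prescribed value such as $\theta=1$. Theorem 2 is also restricted to prime $L$.
* The full Cauchy law at fixed $\gamma$, where chaos is resolved, remains unproved.

## Appendix A: Small denominators

*Proof of Lemma 1.* Call a site *small* if $|K_0|\le\Lambda=L^{1/4}$, and *large* otherwise. Suppose that $(n,m)$ and $(n+1,m+l)$ are both small. Subtracting their values of $K_0$ gives $n-Nl/2=O(\Lambda)$. In the identity

$$2K_0=(n-Nl/2)^2-\lambda^2+N\big[(1-l^2/4)N+ln-m-2L\big],$$

the square bracket must then be $O(\Lambda^2/L)=o(1)$.

* For $l=\pm1$ this is impossible, because $3N/4$ stays away from the integers. In (R) this holds because $L$ is odd.
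* For $l=0$ it is impossible in (T), and it forces $m=-L$ in (R).
* For $l=\pm2$ the bracket is an integer, so it vanishes. Then $m=2(\pm n-L)$.

The links of $B$ therefore lie along the distinguished rows. So $B$ is a direct sum of single sites and segments of rows, and conditions 1 and 2 give $\|B^{-1}\|\le C$.

Write $K'-E=B-V'$. Every link of $V'$ has a large end, so $\|B^{-1}V'B^{-1}\|\le C/\Lambda$. The Neumann series converges and gives the claims. Deleting columns preserves both conditions. ∎

*Proof of Lemma 3.* By symmetry take $n\ge0$. Write $n=L+j$ and $m=2j+i$, so that

$$2K_0=(j-\lambda)^2-\lambda^2-Ni .$$

At a stray site $i\ne0$. The inequality $|K_0|\le A$ then requires $1\le i\le CL$ and $|j-\lambda|=\sqrt{Ni}+o(1)$. As $N$ crosses its unit interval, this allows a bounded number of values of $j$ for each $i$.

For these sites $|m|=|j(n+L)-2K_0|/N\ge|j|/2$. Since $\partial K_0/\partial N=-m/2$, each site contributes a measure at most $CA/\sqrt{Li}$. The sum over $i\le CL$ is $O(A)$. ∎

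## Appendix B: Decay of the Green function

We prove Lemma 2. Fix a small $\nu>0$, put $w=L^{2-\nu}$, and take an integer $r\ge3/\nu$. Let $\rho>0$ be small.

Call the column $n_1$ *free* if it is more than $4\rho L$ away from the ends of the strip and from all points $Ll/(2j)$ with $1\le j\le r$ and $|l|\le2r$. These points include $0$ and $\pm L$. At most $C_r\rho L$ columns are not free, where $C_r$ depends only on $r$. Other constants may also depend on $\rho$. Put

$$b=\lfloor\rho L/(20r)\rfloor,\qquad T=5b .$$

### 1. Normal form near a free column

Consider operators of the form $(Au)(n,m)=\sum_{j,l}A_{jl}(n)\,u(n+j,m+l)$ with analytic coefficients. Give them the norm $\|A\|=\sum_{j,l}\sup|A_{jl}|$, with the supremum taken over a complex disc centred at $n_1$.

The coefficients of $[A,K_0]$ are $\omega_{jl}A_{jl}$, where $\omega_{jl}=jn+j^2/2-Nl/2$. On the disc of radius $3\rho L$,

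$$|\omega_{jl}|\ge\rho L/2\qquad\text{for }(j,l)\ne(0,0),\ |j|\le r,\ |l|\le2r. \tag{B1}$$

The commutator $[A,A']$ is a sum of terms

$$A_{jl}(n)\big[A'_{j'l'}(n+j)-A'_{j'l'}(n)\big]-A'_{j'l'}(n)\big[A_{jl}(n+j')-A_{jl}(n)\big]. \tag{B2}$$

For bounded shifts, Cauchy's estimate thus gains a factor $1/L$, at the cost of shrinking the disc by a fixed fraction.

Let $z$ be a formal parameter. We construct $S=\sum_{s=1}^rz^sS_s$ such that

$$e^{S}(K_0-zV)e^{-S}=K_0+Z+R,\qquad Z=\sum_{s\le r}z^sZ_s,\qquad R=\sum_{s>r}z^sR_s,$$

with $Z$ diagonal. Terms of order $s$ have $|j|\le s$ and $|l|\le2s$.

At order $s$ the left side is $[S_s,K_0]+Y_s$. Here $Y_1=-V$, and for $s>1$ the operator $Y_s$ consists of nested commutators of earlier $S_i$ with $V$ or with an earlier $[S_{i'},K_0]$. We take $Z_s$ to be the $(0,0)$ part of $Y_s$, and we cancel the rest by setting $(S_s)_{jl}=-(Y_s)_{jl}/\omega_{jl}$.

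By induction, a commutator with $S_i$ multiplies norms by $O(L^{-2i})$. On the disc of radius $2\rho L$ this gives

$$\|S_s\|\le CL^{1-2s},\qquad\|Z_s\|\le CL^{2-2s},\qquad Z_1=0. \tag{B3}$$

We also need $R_s$ for $r<s\le T$. It is a sum of at most $2^{s+1}$ nested commutators. Each has some depth $J\le s$ and a coefficient at most $1/J!$.

Start from the disc of radius $3\rho L/2$, and shrink it by $r+\rho L/(4J)$ at each commutator. The final radius is at least $\rho L$. In (B2) with $A=S_i$, the first difference costs a factor $CJ/L$. The second costs $Cs/L$, because $S_i$ is analytic on the larger disc. Each commutator therefore multiplies the norm by at most $CsL^{-2i}$. Since $s^J/J!\le e^s$,

$$\|R_s\|\le C^sL^{2-2s}\qquad(r<s\le T). \tag{B4}$$

### 2. A local estimate

Put $\mathcal D=K_0-E$. Within $\rho L$ columns of $n_1$, regularity gives $\|\mathcal D^{-1}\|\le1/\kappa$. Let $G_s=(\mathcal D^{-1}V)^s\mathcal D^{-1}$. As formal series,

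$$\sum_sz^sG_s=e^{-S}(\mathcal D+Z+R)^{-1}e^{S}.$$

Up to order $T$, the matrix elements issuing from column $n_1$ involve only columns within a distance $T$.

On these columns use the submultiplicative norm $\sum_jw^{|j|}\sup_n\|\Pi_nA\Pi_{n+j}\|$. By (B3) and (B4), the sums of the norms of the coefficients up to order $T$ are as follows:

* For $S$, the sum is $O(L^{1-\nu})$.
* For $Z$, it is $O(L^{-2})$.
* For $R$, it is at most $\sum_{s>r}L^2(CL^{-\nu})^s=o(1)$.

Consequently

$$\sum_{s<T}\|\Pi_{n_1}G_s\Pi_{n}\|\le e^{o(L)}\,w^{-|n-n_1|}. \tag{B5}$$

Now let $u$ satisfy $(K'-E)u=0$ in the columns $|n-n_1|\le b$, and let $\tilde u$ be its restriction to them. Then $\mathcal D\tilde u=V\tilde u+f$, where $f$ is supported at distances $b$ and $b+1$ from $n_1$. Iterating,

$$\Pi_{n_1}u=\sum_{s<T}\Pi_{n_1}G_sf+\Pi_{n_1}(\mathcal D^{-1}V)^T\tilde u .$$

By (B1), one of any two linked sites has $|\mathcal D|\ge\rho L/4$. Hence $\|(\mathcal D^{-1}V)^2\|\le C/L$ in these columns. As $T=5b$, the last term is at most $w^{-b}\|\tilde u\|$. With (B5), we obtain

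$$\|\Pi_{n_1}u\|\le e^{o(L)}\,w^{-b}\,\Big\|\sum_{|n-n_1|\le b+1}\Pi_nu\Big\|. \tag{B6}$$

### 3. Iteration

By reflection we may assume $n<n'$. Let $u=Gv$, where $v$ is a unit vector in column $n'$. Put $Q(i)=\|\sum_{i'\le i}\Pi_{i'}u\|$. This function is bounded and non-decreasing.

For $i\le n'$, Lemma 1 applied to the columns to the left of $i$ gives $Q(i)\le C\|\Pi_iu\|$. For a free column $n_1$ with $n_1+b<n'$, (B6) therefore yields

$$Q(n_1)\le e^{o(L)}\,w^{-b}\,Q(n_1+b+1).$$

Start at $n$, move right to the first free column, jump by $b+1$, and repeat. The number of jumps is bounded, and they cover all but $C_r\rho L$ of the columns between $n$ and $n'$. Thus

$$Q(n)\le e^{o(L)}\,w^{-(n'-n)+C_r\rho L}.$$

Choosing first $\nu$ and then $\rho$ arbitrarily small proves Lemma 2. ∎

## Appendix C: Absence of further cancellations

We prove Lemma 4. Put $v_L=\beta+\ln|f_L|/(L\ln L)$, so that $v_L\le o(1)$ on compact sets. Call a ball *high* if the supremum of $v_L$ over it tends to zero.

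By Cauchy's inequality for the given Taylor coefficient, all small balls centred at $0$ are high. A ball that contains a high ball and is relatively compact in $U^*$ is also high.

By Hadamard's three-circle theorem, the supremum of $v_L$ over concentric balls is a convex function of the logarithm of the radius. So if a ball is high and its double is relatively compact in $U^*$, every smaller concentric ball is high. Chaining these two facts along a path shows that every relatively compact ball in $U^*$ is high.

Suppose that the conclusion fails. Then, along a subsequence, $v_L\le-c$ on a set of measure at least $c>0$ in some small real cube.

In one variable, we apply the two-constants theorem [17] in an upper half-disc. If $v_L\le o(1)$ there, and $v_L\le-c$ on a subset of fixed length in the middle half of the diameter, then $v_L\le-c'$ on a fixed interior disc. Here $c'>0$ is independent of $L$.

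By Fubini's theorem, this applies to the first variable for a set of values of the other variables whose measure is bounded below. Fix the first variable in the resulting disc, and repeat with the second variable, and so on. We obtain $v_L\le-c''<0$ on a fixed polydisc. This contradicts the fact that all balls are high. ∎
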